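\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}\newcommand{\cU}{\mathcal U}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}\newcommand{\Emin}{E_{\min}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Efimov effect without fine tuning]{The Efimov effect on lattices
without fine tuning. The coupling window and non-universal spectral asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three bosons on $\Z^3$ with a zero-range attraction of strength $\mu$ are
considered. All couplings $\mu$ and total quasi-momenta $K$ for which there are
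infinitely many bound states below the essential spectrum are determined. The
effect is known to occur at the resonant coupling $\mu_0=3.956\dots$ and $K=0$.
It is proved that it occurs, for some $K$, if and only if
$$\mu_0\bigl(1+(3\mu_0/4\pi)^2\bigr)^{-1/2}\le\mu\le\mu_0 ,$$
and that inside this window it occurs on a surface of quasi-momenta. The number
of bound states at distance more than $\zeta$ from the threshold grows like
$\cU|\log\zeta|$, where $\cU$ is not universal: it takes all values from
Efimov's constant to infinity. At the lower end of the window the growth is
$\frac3{4\pi^2}|\log\zeta|\log|\log\zeta|$. The effect is also established for an
open set of general finite-range Hamiltonians, and for three magnons in the XXZ
ferromagnet for an interval of anisotropies.
\end{abstract}
\maketitle

\section{Introduction}

Three particles in $\R^3$ with short-range forces have infinitely many bound
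states when no pair is bound and at least two pairs have a zero energy resonance.
This is the Efimov effect \cite{Ef}. The first proof is due to Yafaev \cite{Ya},
and others were given in \cite{OS,Ta}. Sobolev \cite{So} proved that the number of
eigenvalues below $z<0$ behaves like $\cU_0|\log|z||$ as $z\to0$, in agreement
with the law announced in \cite{AHW}. For identical bosons $\cU_0=s_0/2\pi$, where
$s_0=1.00624\dots$.

Two features are regarded as typical of the effect. It needs \emph{fine tuning},
since an arbitrarily small change of the potential destroys the resonance. And it
is \emph{universal}, since $\cU_0$ does not depend on the potential.

On a lattice the Hamiltonian is a direct integral of operators $H(K)$ over the
total quasi-momentum $K\in\T^3$, and the spectrum of $H(K)$ depends on $K$ in a
nontrivial way \cite{Ma,Mo}. One is therefore led to ask for which interactions
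and which $K$ the effect takes place. For three bosons on $\Z^3$ with a resonant
zero-range attraction, Lakaev \cite{La} proved that it takes place at $K=0$.
Lakaev and Muminov \cite{LM} obtained Sobolev's asymptotics at $K=0$ and showed
that the number of eigenvalues is finite for small $K\ne0$. Albeverio, Lakaev and
Muminov \cite{ALM}, whose paper is our starting point, proved these results for
three different particles; see also \cite{ADL}. Nishida, Kato and Batista
\cite{NKB} predicted the effect for magnons, at a tuned value of the anisotropy.
Recently Lakaev \cite{La2} found logarithmic asymptotics, with a coefficient
depending on $K$, in an internal spectral gap of a fermionic lattice model with
resonant interactions. We know of no earlier proof of the effect for an open set
of Hamiltonians.

In this paper we answer the question for three bosons with zero-range attraction,
and we find that both typical features are lost on the lattice. The main results
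are the following.

(i) For every coupling $\mu>0$ and every $K\in\T^3$ we decide whether the number
of eigenvalues below the essential spectrum is finite or infinite.

(ii) The couplings for which it is infinite at some $K$ form an interval
$[\mu_c,\mu_0]$, with $\mu_c=0.7269\ldots\mu_0$ given in closed form. The known
case $\mu=\mu_0$, $K=0$ is an end point. For $\mu_c<\mu<\mu_0$ the effect takes
place on a surface of quasi-momenta.

(iii) The coefficient in the logarithmic law depends on a parameter
$\beta(K)\in[0,1]$ and increases from $s_0/2\pi$ to $\infty$. For $\beta(K)=1$,
in particular at $\mu=\mu_c$, the law acquires an iterated logarithm.

(iv) For general finite-range Hamiltonians with hopping of the usual sign, every
resonant Hamiltonian lies on the boundary of an open set of Hamiltonians that have
the Efimov effect on a closed surface. This applies to the XXZ ferromagnet.

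The mechanism is as follows. A moving pair on a lattice binds more easily than a
pair at rest \cite{Wo,ALM,ALMM}. A pair which is unbound at rest can thus be
resonant on a surface of momenta, and $K$ does the tuning. This is not yet enough.
The third particle can give momentum to the pair and bind it, and the resulting
two-cluster continuum may cover the three-particle threshold. Moreover, the
inverse scattering length of the pair is now a linear function of the momentum
transferred. In three dimensions this term is of the same order as the leading
term of the two-particle determinant, so it changes the scale invariant limit
problem. The number $\beta(K)$ is the ratio of these two terms.

The plan of the paper is as follows. Section 2 describes the operators, and
Section 3 states the results. In Section 4 we study the two-particle determinant
and find the window $[\mu_c,\mu_0]$. Section 5 contains the Birman--Schwinger
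principle and the proof of finiteness. The asymptotics are derived in Section 6;
for $\beta<1$ we follow Sobolev's reduction to a truncated convolution operator,
as in \cite{ALM}. Section 7 treats finite-range interactions.

We use the following conventions. The measure on $\T^3=(-\pi,\pi]^3$ has total
mass one. For a bounded self-adjoint operator $A$, $n(\lambda,A)$ and $n_-(A)$ are
the dimensions of its spectral subspaces for $(\lambda,\infty)$ and $(-\infty,0)$,
and $\|A\|_2$ is its Hilbert--Schmidt norm. Unspecified positive constants are
independent of the spectral parameter.

\section{The energy operator and its fibers}

Let $\eps(p)=\sum_{i=1}^3(1-\cos p_i)$. The Hamiltonian of three bosons with
positions $x^j\in\Z^3$ and quasi-momenta $k^j\in\T^3$ is
$$H_\mu=\sum_{j=1}^3\eps(k^j)-\mu\sum_{j<l}\delta_{x^jx^l},\qquad\mu>0 .$$
It acts on the symmetric functions in $\ell_2((\Z^3)^3)$ and commutes with
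translations. Its fiber $H_\mu(K)$ acts on the symmetric square integrable
functions of $(k^1,k^2,k^3)=(p,q,K-p-q)$ by
$$H_\mu(K)=H_0(K)-3\mu B^*B,\qquad (B\psi)(p)=\int\psi(p,q,K-p-q)\,dq .$$
Here $B^*f=\frac13\sum_jf(k^j)$, and $H_0(K)$ is multiplication by
$$E(p,q)=\eps(p)+\eps(q)+\eps(K-p-q).$$
Changing the sign of a coordinate of $K$ gives a unitarily equivalent operator.
We write $c_i=\cos(K_i/3)\in[\frac12,1]$ and $\Emin=\Emin(K)=\min E$.

\begin{lemma}\label{free}
We have $\Emin=3\sum_i(1-c_i)$. The minimum is attained exactly when
$k^1=k^2=k^3=p^0$, where $p^0=K/3$ up to the signs of those coordinates for which
$K_i=\pi$.
\end{lemma}
\begin{proof}
The coordinates separate. At a critical point of $\sum_j\cos k^j_i$ the three
sines are equal. Either the three angles coincide, or two of the cosines cancel.
In the second case the sum is at most $1<3c_i$.
\end{proof}

We call these $p^0$ the \emph{free minima}, and take $p^0=K/3$ unless otherwise
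stated. Put $\mathsf C=\eps''(p^0)=\operatorname{diag}(c_i)$,
$x=\mathsf C^{1/2}(p-p^0)$ and $x'=\mathsf C^{1/2}(q-p^0)$. Then
\begin{equation}\label{quad}
E(p,q)=\Emin+|x|^2+|x'|^2+x\cdot x'+O(|x|^3+|x'|^3).
\end{equation}
For $z=\Emin-\zeta$, $\zeta\ge0$, we write $\varrho=(|x|^2+\zeta)^{1/2}$ and
$\varrho'=(|x'|^2+\zeta)^{1/2}$.

\section{Statement of the main results}

Let $\tau=\tau(K)$ be the bottom of the essential spectrum of $H_\mu(K)$, and let
$N(K,z)$ be the number of eigenvalues below $z<\tau$. For $z\le\Emin$ set
$$\Gamma(p,z)=\int\frac{dq}{E(p,q)-z},\qquad\Gamma_K(p)=\Gamma(p,\Emin),\qquad
G(c)=\int\frac{dq}{2\sum_ic_i(1-\cos q_i)} .$$
Then $\Gamma_K(K/3)=G(c)$. By Watson's evaluation \cite{Wa},
$G(1,1,1)=0.2527310\dots$. Put
$$\mu_0=\frac1{G(1,1,1)}=3.95677\dots,\quad t_*=\frac{3\mu_0}{4\pi}=0.94461\dots,
\quad\mu_c=\frac{\mu_0}{\sqrt{1+t_*^2}}=2.8763\dots.$$
At $\mu=\mu_0$ a pair at rest has a zero energy resonance.

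\begin{definition}
The Efimov set is
$$\cE_\mu=\{K\in\T^3:\ \max_p\Gamma_K(p)=\Gamma_K(K/3)=1/\mu\}.$$
The drift vector $b=b(K)\in\R^3$ and its length are
\begin{equation}\label{drift}
b_i=\frac{4\pi}{\sqrt3}\Bigl(\frac{c_1c_2c_3}{c_i}\Bigr)^{1/2}
\sin\frac{K_i}3\;\partial_iG(c),\qquad\beta(K)=|b(K)| .
\end{equation}
\end{definition}

\begin{theorem}\label{criterion}
Let $\mu>0$ and $K\in\T^3$. The operator $H_\mu(K)$ has infinitely many
eigenvalues below its essential spectrum if and only if $K\in\cE_\mu$. In that
case $\tau(K)=\Emin(K)$ and $\beta(K)\le1$.
\end{theorem}

\begin{theorem}\label{window}
The set $\cE_\mu$ is nonempty if and only if $\mu_c\le\mu\le\mu_0$. Moreover:

{\rm(a)} $\cE_{\mu_0}=\{0\}$.

{\rm(b)} For $\mu_c<\mu<\mu_0$ the set $\cE_\mu$ contains a nonempty open piece
of the analytic surface $G(c)=1/\mu$. For $\mu$ close to $\mu_0$ it is the whole
of this surface, which is then diffeomorphic to a sphere.

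{\rm(c)} $\cE_{\mu_c}$ consists of the eight points with $|K_i|=3\arctan t_*$,
$i=1,2,3$.

{\rm(d)} The point $K=(3\alpha,3\alpha,3\alpha)$, $0\le\alpha\le\pi/3$, has
$\beta(K)=t_*^{-1}\tan\alpha$. It lies in $\cE_\mu$ if and only if
$\mu=\mu_0\cos\alpha$ and $\tan\alpha\le t_*$.
\end{theorem}

For $s\in\R$ let $S(s)$ be the operator on $L_2(\mathbb S^2)$ with kernel
$S(s;\omega\cdot\omega')$, where
\begin{equation}\label{symbol}
S(s;u)=\frac2{\sqrt3\,\pi^2}\int_\R\frac{e^{ist}\,dt}{2\cosh t+u}
=\frac2{\sqrt3\,\pi}\,\frac{\sinh s\phi}{\sin\phi\,\sinh\pi s},
\qquad\phi=\arccos\frac u2 .
\end{equation}
Define
$$\cU(\beta)=\frac1{4\pi}\int_\R n_-\bigl(1-\beta\omega_3-S(s)\bigr)\,ds,
\qquad0\le\beta<1 .$$

\begin{theorem}\label{asymp}
Let $K\in\cE_\mu\cap(-\pi,\pi)^3$. Then, as $\zeta\downarrow0$,
\begin{align}
\frac{N(K,\tau-\zeta)}{|\log\zeta|}&\longrightarrow\cU(\beta(K))
&&\text{if }\beta(K)<1,\label{loglaw}\\
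\frac{N(K,\tau-\zeta)}{|\log\zeta|\,\log|\log\zeta|}&\longrightarrow\frac3{4\pi^2}
&&\text{if }\beta(K)=1.\label{critlaw}
\end{align}
The function $\cU$ is continuous and strictly increasing, $\cU(0)=s_0/2\pi$, and
$\cU(\beta)\to\infty$ as $\beta\to1$.
\end{theorem}

By Theorem \ref{window}(d) every $\beta\in[0,1]$ occurs. If $z_n$ are the
eigenvalues, the mean ratio of successive binding energies,
$\lim(\tau-z_n)^{-1/n}$, therefore takes every value between $1$ and Efimov's
value $e^{2\pi/s_0}\approx515$.

To state the last result, fix $R\ge1$ and let $\Lambda=\{y\in\Z^3:|y|\le R\}$.
Consider the finite-dimensional family of three-boson Hamiltonians
\begin{equation}\label{general}
\sum_j\eps(k^j)-\sum_{j<l}v(x^j-x^l),\qquad
\eps(p)=\sum_{s\in\Lambda\setminus0}t_s(1-\cos s\cdot p),
\end{equation}
where $t$ and $v$ are real even functions and $v$ vanishes outside $\Lambda$. We
allow also the same family with a hard core, in which wave functions vanish when
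two particles coincide. Let $h=2\eps-v$ be the Hamiltonian of a pair at rest,
acting on even functions. We call $(\eps,v)$ \emph{subcritical} if
$h\ge\delta1_\Lambda$ for some $\delta>0$, and \emph{resonant} if $h\ge0$ but
$(\eps,v)$ is not subcritical.

\begin{theorem}\label{open}
Let $(\eps^0,v^0)$ be resonant, with all $t_s\ge0$ and with $t_s>0$ for $|s|=1$.
For every subcritical $(\eps,v)$ sufficiently close to $(\eps^0,v^0)$ there is a
smooth surface $\Sigma\subset\T^3$, diffeomorphic to a sphere and enclosing $0$,
such that for each $K\in\Sigma$ we have $\tau(K)=\Emin(K)$, and \eqref{loglaw}
holds with some $\beta(K)\in(0,1)$. These $(\eps,v)$ form an open set having
$(\eps^0,v^0)$ on its boundary.
\end{theorem}

\begin{corollary}\label{xxz}
Let $J_0=6/(6-\mu_0)=2.9365\dots$. There is $\delta>0$ such that for every
$J\in(J_0-\delta,J_0)$ the spin-$\frac12$ ferromagnet
$$\sum_{\langle xy\rangle\subset\Z^3}
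\bigl(\tfrac J4-S^1_xS^1_y-S^2_xS^2_y-JS^3_xS^3_y\bigr)$$
has infinitely many three-magnon bound states at each point of a closed surface
of total quasi-momenta.
\end{corollary}

\begin{remark}
Off the diagonals we do not decide whether the necessary conditions $G(c)=1/\mu$,
$\beta(K)\le1$ are sufficient for $K\in\cE_\mu$. The neighbourhoods in Theorem
\ref{open} and Corollary \ref{xxz} are not explicit.
\end{remark}

\section{Spectral properties of the two-particle operators}

When one particle has quasi-momentum $p$, the other two have quasi-momentum
$k=K-p$. Up to the factor $\mu$, the Fredholm determinant of this pair at total
energy $z$ is
$$\Delta(p,z)=1/\mu-\Gamma(p,z).$$
It decreases in $z$. Put $m(p)=\min_qE(p,q)$ and $\kappa=(m(p)-z)^{1/2}$. The
first lemma is a version of the threshold expansion of \cite{ALM}.

\begin{lemma}\label{expansion}
Let $E$ be smooth and satisfy \eqref{quad}, and let $E(p^0,\cdot)$ attain its
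minimum only at $p^0$. For smooth $a(p,q)$ the integral
$\int a(p,q)(E(p,q)-z)^{-1}dq$ is a smooth function of $(p,\kappa)$ for $p$ near
$p^0$ and small $\kappa\ge0$. It is jointly smooth in any parameters on which $E$
and $a$ depend smoothly. Its $\kappa$-derivative at $(p^0,0)$ is
$-a(p^0,p^0)/(4\pi\sqrt{\det\mathsf C})$.
\end{lemma}
\begin{proof}
By the Morse lemma with parameters and integration over spheres, the integral is
a smooth function of $(p,\kappa^2)$ plus
$$\int_0^\infty\frac{f(p,r)r^2\,dr}{r^2+\kappa^2}
=\int_0^\infty f(p,r)\,dr-\frac{\pi\kappa}2\cdot
\frac1\pi\int_\R\frac{\kappa f(p,r)}{r^2+\kappa^2}\,dr .$$
Here $f$ is smooth, even and compactly supported in $r$, and
$f(p^0,0)=a(p^0,p^0)/(2\pi^2\sqrt{\det\mathsf C})$. The last factor is the Poisson
integral of $f$. It is smooth for $\kappa\ge0$ and equals $f(p,0)$ at $\kappa=0$.
\end{proof}

At $\kappa=0$ we have $\Gamma=G(\cos\frac{k_1}2,\cos\frac{k_2}2,\cos\frac{k_3}2)$,
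and \eqref{quad} gives $\kappa^2=\frac34|x|^2+\zeta+O(|x|^3)$. Hence
\begin{equation}\label{det}
\Gamma(p,\Emin-\zeta)=G(c)-\frac{D(x)}{4\pi\sqrt{\det\mathsf C}}+O(\varrho^2),\qquad
D(x)=\sqrt{\tfrac34|x|^2+\zeta}-\tfrac{\sqrt3}2\,b\cdot x,
\end{equation}
with $b$ as in \eqref{drift}, locally uniformly in $K\in(-\pi,\pi)^3$. The same
formula holds for each fixed $K\in\T^3$. In particular $\Gamma_K$ is continuous,
and $\beta(K)\le1$ on $\cE_\mu$.

For global information we assume $K\in[0,\pi]^3$ and use the Bessel function
representation
\begin{equation}\label{bessel}
\Gamma(K-k,z)=\int_0^\infty e^{-(9-z)t}\prod_{i=1}^3\varphi_{K_i}(t,k_i)\,dt,
\end{equation}
where $\varphi_a(t,y)=I_0(2t\cos\frac y2)e^{t\cos(a-y)}$. Observe that
\begin{equation}\label{fold}
\varphi_a(t,y)\le\varphi_a(t,\min(|y|,a))\qquad
\text{for }y\in[-\pi,\pi]\setminus[0,a],
\end{equation}
with strict inequality if $t>0$ and $a<\pi$.

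The next lemma shows that the two-cluster threshold cannot be attained along a
curve. It is the reason why finiteness can be proved for all $K$.

\begin{lemma}\label{zeros}
Let $z\le\Emin$ be such that $\Delta(\cdot,z)\ge0$, and let
$$\cZ=\{p:\ \Delta(p,z)=0,\ m(p)>z\}.$$
{\rm(i)} If $\cZ$ is compact, it is finite.

\noindent{\rm(ii)} If $K\in(-\pi,\pi)^3$, the Hessian of $\Delta(\cdot,z)$ has
rank at least two at each point of $\cZ$.
\end{lemma}
\begin{proof}
We use the variable $k=K-p$. The points of $\cZ$ are global maxima of $\Gamma$,
and $\Gamma$ is analytic near them. By \eqref{fold}, and by symmetry when
$K_i=\pi$, it suffices to consider those with $0\le k_i\le K_i$. Let $dP(t)$ be
the positive measure integrated in \eqref{bessel}. We have
$$\partial_{k_i}\log\varphi_{K_i}=t\,a_i(t),\qquad
a_i(t)=\sin(K_i-k_i)-\sin\tfrac{k_i}2\;\frac{I_1}{I_0}\bigl(2t\cos\tfrac{k_i}2\bigr),$$
and $I_1/I_0$ increases strictly from $0$ to $1$ on $[0,\infty)$. At a point of
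$\cZ$ we have $\int ta_i\,dP=0$. If $0<K_i<\pi$, this excludes $k_i=0$ and
$k_i=K_i$. If $K_i=\pi$, then $k_i=0$ is excluded because $\partial_i^2\Gamma>0$
there. If $K_i=0$, then $k_i=0$, $\partial_i^2\Gamma<0$, and the mixed derivatives
involving $k_i$ vanish. Call $i$ \emph{active} if $0<k_i<K_i$. For the other
indices $k_i=K_i\in\{0,\pi\}$.

For active $i$ the function $a_i$ is strictly decreasing and vanishes at some
$t_i$. Hence $\int t^2a_i\,dP=\int(t-t_i)ta_i\,dP<0$. For two different active
indices, Chebyshev's inequality for monotone functions gives
$$\partial_i\partial_j\Gamma=\int t^2a_ia_j\,dP\ge
\frac{\int t^2a_i\,dP\int t^2a_j\,dP}{\int t^2\,dP}>0 .$$
So the Hessian of $\Gamma$ in the active variables is negative semidefinite and
has positive off-diagonal entries. By the Perron--Frobenius theorem its kernel is
either zero or spanned by a vector with strictly positive entries. This proves
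(ii).

Let $\cZ$ be compact, and let $\cZ_I$ be the set of its points with active set
$I$. This set is semianalytic and relatively compact, so it has finitely many
connected components \cite{BM}. It remains to show that its points are isolated.
At a non-isolated point the active Hessian is singular, and its proper principal
submatrices are invertible. By the implicit function theorem, $\cZ_I$ lies locally
on an analytic arc tangent to the positive null vector. On this arc $\Delta$ is
analytic and has a non-isolated zero, so the arc lies in $\cZ_I$. Thus every
non-isolated point has non-isolated points whose active coordinates are all
smaller. But the non-isolated points of $\cZ_I$ lying coordinatewise below a given
one form a compact set, because on $\cZ$ we have $k_i>0$ whenever $K_i>0$.
Minimizing $\sum k_i$ over this set gives a contradiction.
\end{proof}

We turn to the window. Let $g(s)=\int(2\eps(q)+s)^{-1}dq$, so that $g(0)=1/\mu_0$.

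\begin{lemma}\label{green}
We have $g(s)\le g(0)-\sqrt s/4\pi$ for $0\le s\le1$, and $1/g(s)\ge s+4.8$ for
$s\ge1$.
\end{lemma}
\begin{proof}
We have $g(1)=\sum_{n\ge0}w_n7^{-2n-1}$, where $w_n=1,6,90,1860,44730,\dots$
counts the closed walks of length $2n$ on $\Z^3$, and $w_{n+1}\le36w_n$. Five terms
and a geometric bound for the rest give $g(1)<0.1722$. Thus $1/g(1)>5.8$. Since
$(1/g)'\ge1$ by the Schwarz inequality, the second claim follows.

Put $u(t)=\sqrt{2\pi t}\,e^{-t}I_0(t)$. Then
$$Y(s):=g(0)-g(s)-\frac{\sqrt s}{4\pi}
=\int_0^\infty(1-e^{-st})\,\frac{u(2t)^3-1}{(4\pi t)^{3/2}}\,dt,$$
and $Y(1)>0.1731-0.1722>0$. Bessel's equation gives
$(e^{2t}u')'=-e^{2t}u/4t^2<0$, so $u'$ changes sign at most once, from plus to
minus. As $u(0)=0$, $u(\infty)=1$ and $Y(1)>0$, the function $u(2t)-1$ changes sign
exactly once, from minus to plus, at some $t_0$. For $0<s\le1$ the function
$r(t)=(1-e^{-st})/(1-e^{-t})$ is nondecreasing. Hence $Y(s)\ge r(t_0)Y(1)>0$.
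\end{proof}

\begin{lemma}\label{diag}
Let $K=(3\alpha,3\alpha,3\alpha)$ with $0\le\alpha\le\arctan t_*$. Then $\Gamma_K$
attains its maximum only at $p=K/3$.
\end{lemma}
\begin{proof}
By H\"older's inequality in \eqref{bessel}, the value of $\Gamma_K$ at $k$ is at
most the geometric mean of its values at the three points $(k_i,k_i,k_i)$. By
\eqref{fold} it therefore suffices to consider $k=(2\theta,2\theta,2\theta)$ with
$0\le\theta\le3\alpha/2$. There $\Gamma_K=g(s)/\cos\theta$, where, with
$\xi=\theta-\alpha$,
$$s\cos\theta=9\cos\alpha-3\cos(\alpha-2\xi)-6\cos\theta
=6(1-\cos\xi)\bigl(2\cos\alpha+\cos(\alpha-\xi)\bigr).$$
We must show that for $\xi\ne0$
\begin{equation}\label{goal}
\cos\theta/g(s)>\mu_0\cos\alpha .
\end{equation}
This is clear for $\xi<0$, so let $\xi>0$.

Suppose $s\le1$. By Lemma \ref{green}, $\mu_0g(s)\le1-t_*\sqrt s/3$. So it is
enough to prove $(1-\cos\theta/\cos\alpha)^2<t_*^2s/9$. Put $y=\tan(\xi/2)$ and
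$d=y^2+2y\tan\alpha$. Then $0<d<1$, because
$\cos\theta/\cos\alpha=(1-d)/(1+y^2)$, and
$$\frac1s\Bigl(1-\frac{\cos\theta}{\cos\alpha}\Bigr)^2
=\frac{(1-d)(\tan^2\alpha+d)}{3(1+y^2)(3+d)}
\le\frac{(1-d)(t_*^2+d)}{3(3+d)}<\frac{t_*^2}9 .$$
The last inequality holds because $t_*^2>3/4$.

Suppose $s>1$. By Lemma \ref{green} the left side of \eqref{goal} is at least
$(s+4.8)\cos\theta$. If $\cos\theta\ge0.69\cos\alpha$, this exceeds $4\cos\alpha$.
Otherwise it is at least $9\cos\alpha-3-1.2\cos\theta>8.17\cos\alpha-3$. This also
exceeds $4\cos\alpha$, because $\cos\alpha>0.726$. Since $\mu_0<4$, \eqref{goal}
follows.
\end{proof}

\begin{lemma}\label{big}
If $1/G(c)\le\mu_c$, then $\beta(K)\ge1$. Equality is possible only for
$c_1=c_2=c_3=c_*$, where $c_*=\mu_c/\mu_0$.
\end{lemma}
\begin{proof}
Let $M=1/G$. The number $M(c)$ is the infimum of
$\int2\sum_ic_i(1-\cos q_i)|f|^2dq$ over $f$ with $\int f\,dq=1$. So $M$ is
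concave, symmetric and homogeneous of degree one. Write $M(c)=\mu_0\bar c$ and
$\hat c=(c_1c_2c_3)^{1/3}$. H\"older's inequality in
$G=\int_0^\infty\prod_ie^{-2c_it}I_0(2c_it)\,dt$ gives $\hat c\le\bar c$. Concavity
and symmetry give $\bar c\le\frac13\sum c_i$. The ratio of the arithmetic and
geometric means is convex in $(\log c_i)$, so on $[\frac12,1]^3$ it is largest at
a vertex. Thus
$$\hat c\le\bar c\le A\hat c,\qquad A=2^{5/3}/3 .$$
We note that $At_*<1$, since $2^{5/3}=3.1748\ldots<3.1759\ldots=4\pi/\mu_0$.

By concavity and Euler's identity, $\sum_i\partial_iM(c)\ge M(1,1,1)=\mu_0$. By
concavity and symmetry, the positive numbers $\partial_iM$ are ordered oppositely
to the $c_i$. So are the numbers $1/c_i-c_i$. Furthermore
$\frac13\sum(1/c_i-c_i)\ge1/\hat c-\hat c$ by Jensen's inequality in $\log c_i\le0$,
with equality only if all $c_i$ are equal. Chebyshev's sum inequality now gives
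$$\beta^2=\frac{16\pi^2\hat c^3}{3M^4}\sum_i(\partial_iM)^2\Bigl(\frac1{c_i}-c_i\Bigr)
\ge\frac{\hat c^2(1-\hat c^2)}{t_*^2\,\bar c^4}.$$
By assumption $\hat c\le\bar c\le c_*$, and $1-c_*^2=t_*^2c_*^2$. If
$\hat c^2\ge1-c_*^2$, then $\hat c^2(1-\hat c^2)\ge c_*^2(1-c_*^2)$, and so
$\beta^2\ge(c_*/\bar c)^4\ge1$. Equality forces $\bar c=c_*$ and equal $c_i$. If
$\hat c^2<1-c_*^2$, then $(1-\hat c^2)/\hat c^2>t_*^{-2}$, and so
$\beta^2>(At_*)^{-4}>1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{window}.}
On $\cE_\mu$ we have $G(c)=1/\mu$ and $\beta\le1$. Since $G$ decreases strictly in
each $c_i$, the set $\cE_\mu$ is empty for $\mu>\mu_0$, and
$\cE_{\mu_0}\subset\{0\}$. By Lemma \ref{big} it is empty for $\mu<\mu_c$, and
$\cE_{\mu_c}$ is contained in the set described in (c). On the diagonal
$G=1/(\mu_0\cos\alpha)$ and $\partial_iG=-G/(3\cos\alpha)$, so that
$\beta=t_*^{-1}\tan\alpha$. Lemma \ref{diag} now gives (d), and hence (a) and (c).

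Let $K^0$ be a diagonal point with $0\le\tan\alpha<t_*$. For $K$ near $K^0$ we have
$\beta(K)<1$, and \eqref{det} shows that $\Gamma_K(p)<\Gamma_K(K/3)$ in a punctured
neighbourhood of $K/3$ of fixed size. Outside this neighbourhood the same holds by
Lemma \ref{diag} and continuity. So every $K$ near $K^0$ belongs to
$\cE_{1/G(c)}$. On $(-\pi,\pi)^3$ the function $K\mapsto G(c)$ is analytic. Its only
critical point is $K=0$, which is a nondegenerate minimum and the only global
minimum on $\T^3$. This proves (b). \qed

\section{Spectrum of the operator $H_\mu(K)$}

For $z<\Emin$ we have $3B(H_0(K)-z)^{-1}B^*=\Gamma(\cdot,z)+Q(z)$, where $Q(z)$ is
the compact operator on $L_2(\T^3)$ with kernel $2/(E(p,q)-z)$. The
Birman--Schwinger principle gives
\begin{equation}\label{bs}
n_-(H_\mu(K)-z)=n_-\bigl(\Delta(\cdot,z)-Q(z)\bigr).
\end{equation}
The right side is finite if $\Delta(\cdot,z)>0$, and infinite if $\Delta(\cdot,z)$
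takes a negative value. Also $\tau\le\Emin$, because $H_\mu(K)\le H_0(K)$. Hence
$\tau$ is the supremum of those $z<\Emin$ for which $\Delta(\cdot,z)>0$; compare
\cite{La,ALM}. In particular $\Delta(\cdot,\tau)\ge0$, and $\tau=\Emin$ if and only
if $\max\Gamma_K\le1/\mu$. For $z<\tau$,
$$N(K,z)=n(1,T(z)),\qquad T(z)=\Delta(\cdot,z)^{-1/2}Q(z)\Delta(\cdot,z)^{-1/2}.$$

From now on $\cZ$ is the set of Lemma \ref{zeros} for $z=\tau$. Let $\cV$ be a
small neighbourhood of the free minima if $\tau=\Emin$, and let $\cV=\emptyset$
otherwise.

\begin{lemma}\label{remove}
Suppose that $\cZ$ is compact. For $z<\tau$ there is a self-adjoint integral
operator $T'(z)$ such that the rank of $T(z)-T'(z)$ is bounded uniformly in $z$, the
two kernels agree on $\cV\times\cV$, and $|T'(z;p,q)|\le Cw(p)w(q)$ elsewhere. Here
$w=\Delta(\cdot,z)^{-1/2}$ on $\cV$, and $w=1$ outside $\cV$.
\end{lemma}
\begin{proof}
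By Lemma \ref{zeros} the set $\cZ$ is finite. By the \L ojasiewicz inequality
\cite{BM} there is an integer $l$ such that
$\Delta(p,z)\ge\Delta(p,\tau)\ge C^{-1}|p-a|^{2l}$ near each $a\in\cZ$. Choose smooth
real cutoffs $\chi_a$, equal to one near $a$, with supports disjoint from each other
and from $\overline\cV$. For a smooth function $f$ let $\Pi f$ be the sum over $a$
of $\chi_a$ times the Taylor polynomial of $f$ at $a$ of degree $l-1$.

Apply $1-\Pi$ to the kernel of $Q(z)$ in each variable. This changes $Q(z)$ by an
operator of bounded rank. Outside $\cV\times\cV$ the kernel of $Q(z)$ has
derivatives bounded uniformly in $z<\tau$. So the new kernel is bounded there, and
its bound contains a factor $|p-a|^l$ for $p$ near $a\in\cZ$ and a factor $|q-a'|^l$
for $q$ near $a'\in\cZ$. Multiplying on both sides by $\Delta^{-1/2}$ gives $T'(z)$.
\end{proof}

\noindent{\bf Proof of finiteness in Theorem \ref{criterion}.}
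Let $K\notin\cE_\mu$. Either $\tau<\Emin$, or $\tau=\Emin$ and $\Delta(\cdot,\tau)$
is positive at the free minima. In both cases $\cZ$ is compact, and $w$ is bounded
if $\cV$ is small enough. The singularity $(|x|^2+|x'|^2)^{-1}$ is square
integrable in $\R^6$. Hence $\|T'(z)\|_2$ is bounded, and so is $N(K,z)$, as
$z\uparrow\tau$. \qed

\section{Asymptotics for the number of eigenvalues}

In this section $K\in\cE_\mu$, $z=\tau-\zeta$ and $L=|\log\zeta|$. By \eqref{det},
\begin{equation}\label{det2}
4\pi\sqrt{\det\mathsf C}\;\Delta(p,z)=D(x)+O(\varrho^2).
\end{equation}
In \eqref{symbol} we have $\pi/3\le\phi\le2\pi/3$. Therefore
\begin{equation}\label{sbounds}
\begin{gathered}
S(s;u)\ge C^{-1}e^{-2\pi|s|/3},\qquad S(s;1)\le Ce^{-2\pi|s|/3},\\
|\partial_u^jS(s;u)|\le C_j(1+|s|)^je^{-\pi|s|/3}\qquad(|u|\le1).
\end{gathered}
\end{equation}
For $|b|<1$ put $S_b(s)=(1-b\cdot\omega)^{-1/2}S(s)(1-b\cdot\omega)^{-1/2}$. This
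compact operator is analytic in $s$ near the real axis and tends to zero as
$|s|\to\infty$. By the analytic Fredholm theorem, a given $\lambda>0$ is an
eigenvalue for only finitely many real $s$. So $n(\lambda,S_b(s))$ is a step
function of compact support, and its integral is continuous in $(\lambda,b)$. For
$\lambda=1$ the integral is $4\pi\cU(|b|)$.

\begin{lemma}\label{U}
The function $\cU$ has the properties stated in Theorem \ref{asymp}.
\end{lemma}
\begin{proof}
Continuity has just been shown. Expand
$$(2\cosh t+u)^{-1}=\sum_{n\ge0}(-u)^n(2\cosh t)^{-n-1}.$$
The powers of $1/\cosh t$ have positive Fourier transforms. The kernel
$(\omega\cdot\omega')^n$ is positive semidefinite and annihilates functions whose
parity differs from that of $n$. Hence the restrictions of $S(s)$ to even and odd
functions satisfy $0\le S^e(s)\le S^e(0)$ and $S^o(s)\le0$. Multiplication by
$\omega_3$ changes the parity. Taking the Schur complement we get
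$$n_-(1-\beta\omega_3-S)=n_-\bigl(1-S^e-\beta^2\omega_3(1-S^o)^{-1}\omega_3\bigr).$$
The quadratic form on the right is strictly decreasing in $\beta$, and the
essential spectrum of its operator is positive. So $n_-$ is nondecreasing in
$\beta$. Also, the bounded open set $O_\beta=\{s:n_-\ge1\}$ satisfies
$\overline{O_\beta}\subset O_{\beta'}$ for $\beta<\beta'$. It is nonempty by the
next paragraph, so $\cU$ increases strictly.

On constants $S(s)$ has the eigenvalue
$8\sinh(\pi s/6)/(\sqrt3\,s\cosh(\pi s/2))$. This is Efimov's function, which
exceeds $1$ exactly for $|s|<s_0$ \cite{Ef}. At $s=0$ it equals $4\pi/3\sqrt3>2$,
while the trace of $S^e(0)$ is $8/3$. Thus all other eigenvalues are less than $1$,
and $\cU(0)=s_0/2\pi$.

Finally, let $W$ be the probability density on $\mathbb S^2$ proportional to
$(1-\beta\omega_3)^{-1}$. Then $\langle W,(1-\beta\omega_3)W\rangle\to0$ as
$\beta\to1$, while $\langle W,S(s)W\rangle\ge C^{-1}e^{-2\pi|s|/3}$. Hence
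$O_\beta$ exhausts $\R$, and $\cU(\beta)\to\infty$.
\end{proof}

\begin{lemma}\label{szego}
Let $|b|<1$, and let $T_\zeta$ be self-adjoint operators on $L_2(\{|x|<\delta\})$
with kernels
$$\frac{1+O(\varrho+\varrho')}
{\pi^2D(x)^{1/2}D(x')^{1/2}(|x|^2+|x'|^2+x\cdot x'+\zeta)} .$$
Let $Y_\zeta$ be self-adjoint operators on a possibly larger space, with
$\|Y_\zeta\|_2\le C$. Then $n(1,T_\zeta\oplus0+Y_\zeta)/L\to\cU(|b|)$ as
$\zeta\downarrow0$.
\end{lemma}
\begin{proof}
By Weyl's inequalities, for $0<\eta<1$,
$$n(1+\eta,X)-\eta^{-2}\|Y\|_2^2\le n(1,X+Y)\le n(1-\eta,X)+\eta^{-2}\|Y\|_2^2 .$$
Since $\int n(\lambda,S_b(s))\,ds$ is continuous in $\lambda$, we may discard
operators of bounded Hilbert--Schmidt norm.

We have $D\asymp\varrho$, so the kernel is
$O((\varrho\varrho')^{-1/2}(\varrho^2+\varrho'^2)^{-1})$. The part where
$|x|<\sqrt\zeta$ or $|x'|<\sqrt\zeta$ can therefore be discarded. On the rest we
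replace the kernel by its homogeneous part, obtained by dropping the $O$-term and
setting $\zeta=0$. The relative error is
$O(|x|+|x'|+\zeta|x|^{-2}+\zeta|x'|^{-2})$. Put $x=e^t\omega$ and apply the unitary
map $f\mapsto e^{3t/2}f(e^t\omega)$. The homogeneous kernel becomes
$$\frac2{\sqrt3\,\pi^2}\,
\frac{(1-b\cdot\omega)^{-1/2}(1-b\cdot\omega')^{-1/2}}{2\cosh(t-t')+\omega\cdot\omega'}$$
on a $t$-interval of length $\ell=L/2+O(1)$. It is $O(e^{-|t-t'|})$, and the relative
error decays exponentially away from the ends of the interval. So the error can be
discarded too.

Now periodize the kernel in $t-t'$ with period $\ell$. The change is
$O(e^{|t-t'|-\ell})$, which again has bounded Hilbert--Schmidt norm. By Fourier
series the periodized operator is $\bigoplus_{n\in\Z}S_b(2\pi n/\ell)$. Its counting
function at $\lambda$ is $\frac\ell{2\pi}\int n(\lambda,S_b(s))\,ds+O(1)$.
\end{proof}

\noindent{\bf Proof of \eqref{loglaw}.}
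If $\beta(K)<1$, then \eqref{det2} gives $\Delta\asymp\varrho$ near $p^0$, so $\cZ$
is compact. Take $\cV=\{|x|<\delta\}$ with $\delta$ small. On $\cV$ we have
$dq=(2\pi)^{-3}(\det\mathsf C)^{-1/2}dx'$. By \eqref{quad} and \eqref{det2} the
kernel of $T(z)$ on $\cV\times\cV$ has the form required in Lemma \ref{szego}. The
rest of the operator $T'(z)$ of Lemma \ref{remove} has bounded Hilbert--Schmidt
norm, because $|x|^{-1}$ is integrable. Lemma \ref{szego} gives \eqref{loglaw}. \qed

\medskip
Let now $\beta(K)=1$, so that $b\in\mathbb S^2$. Then $D$ degenerates along the ray
through $b$, and $T(z)$ is no longer bounded as $z\uparrow\tau$. We work with the
form in \eqref{bs} and write $\|f\|_\Delta^2=\int\Delta(p,z)|f|^2dp$. For $f$
supported near $p^0$ put $F(t,\omega)=e^{2t}f(e^t\omega)$. Up to fixed positive
factors, which do not affect the argument, $\|f\|^2_\Delta$ equals
$\iint e^{-t}\Delta\,|F|^2dt\,d\omega$, and the homogeneous part of
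$\langle f,Qf\rangle$ equals
\begin{equation}\label{homform}
\iint\frac{\overline{F(t,\omega)}F(t',\omega')}{2\cosh(t-t')+\omega\cdot\omega'}
\,dt\,d\omega\,dt'd\omega' .
\end{equation}

\noindent{\bf Proof of the lower bound in \eqref{critlaw}.}
Put $\delta=\exp(-L/\log L)$ and consider the shell
$\sqrt\zeta/\delta<|x|<\delta$. Its length in the variable $t$ is
$\ell=\frac L2(1+o(1))$. On this shell $e^{-t}\Delta\le C(|\omega-b|^2+\delta)$, and
the kernel of $Q$ differs from its homogeneous part by a relative error $O(\delta)$.

Take $F=u(t)W(\omega)$, where $W$ is the probability density proportional to
$(|\omega-b|^2+\delta)^{-1}$. Its normalizing factor is of order $1/|\log\delta|$.
Hence $\|f\|_\Delta^2\le CL^{-1}\log L\,\|u\|^2$. Fix $\gamma\in(0,1)$ and let $u$
range over the span of those Dirichlet eigenfunctions of the $t$-interval whose
frequency is at most $s_1=(1-\gamma)\frac3{2\pi}\log L$. Then $\|u'\|\le s_1\|u\|$.
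By \eqref{sbounds} and Jensen's inequality, the form \eqref{homform} is at least
$$C^{-1}\int e^{-2\pi|s|/3}|\hat u(s)|^2ds\ge C^{-1}e^{-2\pi s_1/3}\|u\|^2
=C^{-1}L^{\gamma-1}\|u\|^2 .$$
The error in $\langle f,Qf\rangle$ is $O(\delta)\|u\|^2$. So for large $L$ the form
of $\Delta-Q$ is negative on this subspace. Its dimension is
$\lfloor\ell s_1/\pi\rfloor\sim(1-\gamma)\frac3{4\pi^2}L\log L$. \qed

\medskip
\noindent{\bf Proof of the upper bound in \eqref{critlaw}.}
Fix $\gamma>0$. We construct a subspace of codimension
$(1+\gamma)\frac3{4\pi^2}L\log L+O(L)$ on which
$|\langle f,Qf\rangle|\le\frac12\|f\|_\Delta^2$. The free minimum is unique, so
$E(p,q)-z\asymp\varrho^2+\varrho'^2$ on the whole of $(\T^3)^2$, where $x$ and $x'$
are defined with $p-p^0$, $q-p^0\in(-\pi,\pi]^3$.

\emph{Step 1. Lower bounds for $\Delta$.} Write $x=r\omega$. At $z=\tau$ the quotient
$\kappa/r$ is smooth in $(r,\omega)$ up to $r=0$. By Lemma \ref{expansion} so is
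$\Delta(p,\tau)/r$, and at $r=0$ it is a positive multiple of $1-b\cdot\omega$. For
$r\le r_0$, with $r_0$ small, it therefore has a unique and nondegenerate minimum in
$\omega$, at a point $\omega(r)=b+O(r)$. The minimal value is nonnegative. Moreover,
for all $p$,
$$\Delta(p,z)-\Delta(p,\tau)\ge\zeta\int\frac{dq}{(E-z)^2}\ge\frac\zeta{C\varrho}.$$
Thus $\Delta(p,z)\ge C^{-1}r(|\omega-\omega(r)|^2+\zeta/r^2)$ for
$\sqrt\zeta\le r\le r_0$. For these $r$ it follows that
\begin{equation}\label{mass}
\int\frac{r\,d\omega}\Delta\le CL,\qquad
\int\frac{r|\omega-b|^2d\omega}\Delta\le C(1+r^2L).
\end{equation}
For $r\le\sqrt\zeta$ we have $\Delta\ge\sqrt\zeta/C$. Near each zero of
$\Delta(\cdot,\tau)$ with $r\ge r_0$, Lemma \ref{zeros}(ii) provides local
coordinates in which $\Delta(p,z)\ge C^{-1}(y_1^2+y_2^2+\zeta)$. Hence
$\int_{r\ge r_0}dp/\Delta\le CL$. Altogether
$\int_{a\le\varrho\le2a}dp/\Delta\le CLa^2$ for every $a>0$. The Schur test in
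$L_2(dp/\Delta)$ with the function $1/\varrho$ now gives
\begin{equation}\label{schur}
\iint\frac{|f(p)||f(q)|}{\varrho^2+\varrho'^2}\,dp\,dq\le CL\|f\|_\Delta^2 .
\end{equation}

\emph{Step 2. Removal of the ends.} Let $\cA=\{L^2\sqrt\zeta<|x|<L^{-2}\}$. Divide
the complement of $\cA$ into $O(\log L)$ cells, each of diameter at most a small
fixed multiple of the value of $\varrho$ on it. We have
$|\nabla E|\le C(\varrho+\varrho')$. So, for every $q$, the function
$p\mapsto(E(p,q)-z)^{-1}$ is holomorphic and $O((\varrho^2+\varrho'^2)^{-1})$ on a
complex ball around the cell whose radius is four times the diameter. On the cell it
differs from its Taylor polynomial of degree $n=\lceil3\log L\rceil$ by
$O(2^{-n}(\varrho^2+\varrho'^2)^{-1})$, and $2^{-n}\le L^{-2}$.

Require $f$ to be orthogonal, on each cell, to the polynomials of degree at most
$n$. These are $O(\log^4L)$ conditions. By \eqref{schur}, replacing $f$ by $1_\cA f$
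then changes $\langle f,Qf\rangle$ by $O(L^{-1})\|f\|_\Delta^2$. On $\cA\times\cA$ the
kernel equals its homogeneous part up to a relative error $O(L^{-2})$, which
contributes $O(L^{-1})\|f\|_\Delta^2$ as well. It remains to estimate
\eqref{homform} for $F$ supported in a $t$-interval of length $L/2-4\log L$.

\emph{Step 3. The main part.} Put $u(t)=\int F(t,\omega)\,d\omega$ and
$F^0(t)=F(t,\cdot)-u(t)\delta_b$. In the Sobolev space $H^{-3}(\mathbb S^2)$ we have
$\|\delta_\omega-\delta_b\|_{-3}\le C|\omega-b|$. The Schwarz inequality and
\eqref{mass} give
\begin{equation}\label{two}
\int|u|^2dt\le\int\|F(t)\|^2_{L_1}dt\le CL\|f\|_\Delta^2,\qquad
\int\|F^0(t)\|_{-3}^2dt\le C\|f\|_\Delta^2 .
\end{equation}
Periodize the kernel in \eqref{homform} with period $\ell=L/2$. By \eqref{two} the
error is $O(L^{-3})\|f\|^2_\Delta$. The periodized form is a constant multiple of
$\sum_n\langle F_n,S(\nu_n)F_n\rangle$, where $\nu_n=2\pi n/\ell$ and
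$F_n=u_n\delta_b+F_n^0$ are the coefficients of $F$ in the orthonormal Fourier basis.

By \eqref{sbounds}, the norm of $S(s)$ from $H^{-3}$ to $H^3$ is at most
$\sigma(s)=C(1+|s|)^6e^{-\pi|s|/3}$, and
$\langle\delta_b,S(s)\delta_b\rangle=S(s;1)\le C\sigma(s)^2$. Hence, for
$0<\eta<1$,
$$|\langle F_n,S(\nu_n)F_n\rangle|\le C\eta^{-1}\sigma(\nu_n)^2|u_n|^2
+(\eta+\sigma(\nu_n))\|F_n^0\|_{-3}^2 .$$
Put $s_1=(1+\gamma)\frac3{2\pi}\log L$. Then $L\sigma(s)^2\to0$ uniformly in
$|s|>s_1$. Require $u_n=0$ for $|\nu_n|\le s_1$. These are at most $\ell s_1/\pi+1$
conditions.

Next choose $s_2$ so that $\sigma(s)\le\eta$ for $|s|>s_2$. For $|s|\le s_2$ the
operators $S(s)$ are rotation invariant and uniformly bounded from $H^{-3}$ to $H^4$.
So there is $l_0$ such that $|\langle F^0,S(s)F^0\rangle|\le\eta\|F^0\|^2_{-3}$
whenever $F^0$ has no spherical harmonics of degree $\le l_0$. Require this of
$F_n^0$ for $|\nu_n|\le s_2$. These are $O(L)$ conditions.

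By \eqref{two}, on the resulting subspace
$|\langle f,Qf\rangle|\le(C\eta+o(1))\|f\|^2_\Delta$. Choosing $\eta$ small
completes the proof of \eqref{critlaw} and of Theorem \ref{asymp}. \qed

\medskip
\noindent{\bf End of the proof of Theorem \ref{criterion}.}
Let $K\in\cE_\mu$. We have seen that $\tau=\Emin$ and $\beta(K)\le1$. Restrict the
form in \eqref{bs} to functions supported near $K/3$. If $\beta(K)<1$, Lemma
\ref{szego} shows that $N(K,z)\to\infty$. If $\beta(K)=1$, the lower bound in
\eqref{critlaw} shows the same. Neither argument uses the uniqueness of the free
minimum, so both apply also when some $K_i=\pi$. \qed

\section{Finite-range interactions}

\noindent{\bf Proof of Theorem \ref{open}.}
Let $(\eps,v)$ be close to $(\eps^0,v^0)$ and let $K$ be small. Then $E$ has a
unique minimum, which is nondegenerate and close to $0$. By permutation symmetry it
lies at $k^1=k^2=k^3=p^0=K/3$. So \eqref{quad} holds with $\mathsf C=\eps''(p^0)$.
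Below, $\Emin-1\le z<\Emin$.

\emph{Step 1. The Birman--Schwinger operator.} On $\Lambda$ write $v=v_+-v_-$ with
$v_-=1+\max(-v^0,0)$, so that $v_\pm>0$. Let $A$ be the diagonal matrix $v_-^{-1}$ on
$\mathbb C^\Lambda$. In the hard core case put $A_{00}=0$, which is the limit
$v_-(0)\to\infty$ with $v_+$ fixed. Define $\xi(p,q)\in\mathbb C^\Lambda$ and $B$ by
$$\xi_y(p,q)=\tfrac12\bigl(e^{iq\cdot y}+e^{i(K-p-q)\cdot y}\bigr),\qquad
(B\psi)(p)=\int\xi(p,q)\psi(p,q,K-p-q)\,dq .$$
Then $H(K)=H_0(K)-3B^*vB$. Moreover $X:=3B(H_0(K)-z)^{-1}B^*=\Gamma+Q$, where now
$$\Gamma(p,z)=\int\frac{\xi(p,q)\xi(p,q)^*}{E(p,q)-z}\,dq,\qquad
Q(p,q)=\frac{2\,\xi(p,q)\xi(q,p)^*}{E(p,q)-z}.$$
The operators $X$ and $\Gamma$ are nonnegative and uniformly bounded, and their
$(0,0)$ entries are bounded below by a positive constant. So $A+X$ and $A+\Gamma$
have uniformly bounded inverses, also in the hard core case.

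For $H'=H_0(K)+3B^*v_-B$ the resolvent formula gives
$3B(H'-z)^{-1}B^*=A-A(A+X)^{-1}A$. We apply the Birman--Schwinger principle to
$H(K)=H'-3B^*v_+B$ and expand $(A+X)^{-1}$ twice around $(A+\Gamma)^{-1}$. The result
is
\begin{equation}\label{bsgen}
n_-(H(K)-z)=n_-\bigl(\Delta-Z^*QZ+Z^*Q(A+X)^{-1}QZ\bigr),
\end{equation}
where $Z=(A+\Gamma)^{-1}A$ and $\Delta=v_+^{-1}-A+A(A+\Gamma)^{-1}A$ are matrix
functions of $(p,z)$. The matrix $v_+^{-1}-\Delta$ is the restriction to $\Lambda$ of
the bosonic pair resolvent for the repulsion $v_-$ alone. Hence $\Delta(p,z)>0$ if
$z-\eps(p)$ lies below the spectrum of the pair with quasi-momentum $K-p$. A
variation of $\Gamma$ produces, to first order, the variation
\begin{equation}\label{variation}
\delta\Delta=-Z^*\,\delta\Gamma\,Z .
\end{equation}

\emph{Step 2. The resonant point.} Let $(\eps,v)=(\eps^0,v^0)$, $K=0$ and $z=0$. A
pair with quasi-momentum $k$ has hopping amplitudes $t_s\cos(k\cdot s/2)$, of modulus
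at most $t_s$. Comparing a wave function with its modulus, we see that the pair
Hamiltonian is nonnegative for every $k$. Hence $\Delta(p,0)>0$ for $p\ne0$.

Since $(\eps^0,v^0)$ is resonant, $\Delta(0,0)$ is nonnegative and singular. The
Green function of $2\eps+v_-$ is strictly positive off the hard core. By the
Perron--Frobenius theorem the kernel of $\Delta(0,0)$ is spanned by an even unit
vector $\eta\ge0$. The function $\psi=(2\eps+v_-)^{-1}\eta$ is positive off the hard
core and tends to zero at infinity, and $2\eps\psi=w$, where $w=Z\eta$ is supported in
$\Lambda$. By the maximum principle, $\psi$ dominates a multiple of the Green function
of $2\eps$ outside $\Lambda$. So $\psi\notin\ell_2$. If $\sum_yw(y)$ were zero, then
$\hat w(q)=O(|q|^2)$ and $\psi\in\ell_2$. Therefore $\xi(0,0)^*Z\eta\ne0$.

\emph{Step 3. The surface.} By Lemma \ref{expansion}, near this point $\Delta$ is a
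smooth function of $(\eps,v,K,p,\kappa)$. So are its lowest eigenvalue $d$, which is
simple, and a corresponding unit eigenvector $\eta$. At $\kappa=0$ we have
$d=d_0(k)$, $k=K-p$. Indeed, after conjugation by $\operatorname{diag}(e^{ik\cdot y/2})$,
$$\Gamma_{yy'}=\int\frac{\cos(q\cdot y)\cos(q\cdot y')}{e_k(q)}\,dq,\qquad
e_k(q)=2\sum_st_s\cos\frac{k\cdot s}2\,(1-\cos s\cdot q).$$
The function $d_0$ is even. At $(\eps^0,v^0)$, formula \eqref{variation} gives
$$d_0(k)=-\frac14\sum_st_s(k\cdot s)^2
\int\frac{(1-\cos s\cdot q)|\hat w(q)|^2}{e_0(q)^2}\,dq+O(|k|^4).$$
So the Hessian of $d_0$ is negative definite on a fixed small ball, for all
$(\eps,v)$ near $(\eps^0,v^0)$.

Such a pair $(\eps,v)$ is subcritical exactly when $d_0(0)>0$. This is an open
condition, and it holds for $(\eps^0,v^0-\delta1_\Lambda)$. Under this condition
$$\Sigma=\{K\text{ small}:\ d_0(2K/3)=0\}$$
is a smooth convex surface enclosing $0$, on which $\nabla d_0(2K/3)\ne0$. It shrinks
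to $0$ as $(\eps,v)\to(\eps^0,v^0)$.

\emph{Step 4. The asymptotics.} Let $K\in\Sigma$, and let $\gamma=|\xi^*Z\eta|^2$ at
$p=q=p^0$, $\kappa=0$. By Step 2, $\gamma$ is bounded away from zero. Lemma
\ref{expansion} and \eqref{variation} give
$$d=\frac\gamma{4\pi\sqrt{\det\mathsf C}}\,D(x)+O(\varrho^2),\qquad
b=\frac{8\pi\sqrt{\det\mathsf C}}{\sqrt3\,\gamma}\,\mathsf C^{-1/2}\nabla d_0(2K/3),$$
with a uniform remainder. Thus $0<|b|<\frac12$ if $(\eps,v)$ is close enough to
$(\eps^0,v^0)$, and $d\asymp\varrho$ on a ball $\cV=\{|x|<\delta\}$ of fixed size. By
Step 2 and continuity, the other eigenvalues of $\Delta$ on $\cV$, and all its
eigenvalues outside $\cV$, are bounded below by a positive constant. Hence $\Delta>0$
for $z<\Emin$, and \eqref{bsgen} is finite for these $z$. Moreover
$$\Delta^{-1/2}=1_\cV\,d^{-1/2}\eta\eta^*+O(1).$$

The kernel $(\varrho^2+\varrho'^2)^{-1}\varrho'^{-1/2}$ is square integrable,
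uniformly in $\zeta$. So $QZ\Delta^{-1/2}$ has bounded Hilbert--Schmidt norm.
Multiply the operator in \eqref{bsgen} on both sides by $\Delta^{-1/2}$. Up to terms
of bounded Hilbert--Schmidt norm, the result is $1-T$, where $T$ acts on the
functions $f(p)\eta(p)$ supported in $\cV$ by the scalar kernel
$$\frac{2\gamma\,(1+O(\varrho+\varrho'))}{d(p)^{1/2}d(q)^{1/2}(E(p,q)-z)} .$$
The factor $\gamma$ cancels, and Lemma \ref{szego} gives \eqref{loglaw} with
$\beta(K)=|b|$. In particular the eigenvalues accumulate at $\Emin$, and
$\tau(K)=\Emin(K)$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{xxz}.}
Up to the constant $9(J-1)$, the restriction to three reversed spins is the hard core
Hamiltonian \eqref{general} with $R=1$, with $\eps$ as in Section 2, and with $v=J$
on the six nearest neighbours. Let $\psi$ equal the Green function of $2\eps$ away
from the origin, and let $\psi(0)=0$. For $|y|=1$ we have $\psi(y)=1/\mu_0-1/6$ and
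$(2\eps\psi)(y)=1/\mu_0$. So for $J=J_0$ the function $\psi$ is a positive solution of
$h\psi=0$ on $\Z^3\setminus\{0\}$, and therefore $h\ge0$. Since
$\psi(y)=O(|y|^{-1})$, cutting $\psi$ off smoothly at distance $n$ gives trial
functions of energy $O(1/n)$. Thus $J=J_0$ is resonant and every $J<J_0$ is
subcritical. Theorem \ref{open} applies. \qed

\end{document}
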